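\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Centralizers of Units in Compact Connected Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The centralizing conjecture of Hofmann and Mostert asserts that in a compact connected monoid, the identity can be joined to the minimal ideal inside the centralizer of the group of units. We prove the conjecture for all inverse monoids, and for all monoids whose group of units is solvable. More generally, we show that if a compact group $G$ acts by automorphisms on a compact connected monoid $S$ with zero, then the fixed point set is connected, provided that $G$ has a dense locally solvable subgroup, or $S$ is commutative, or $S$ is inverse. The first case includes the $p$-adic integers, to which the classical cohomological method does not apply. In the other two cases $G$ is arbitrary.
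\end{abstract}

\section{Introduction}

A recurring problem about topological semigroups is to describe how their subgroups and idempotents are positioned relative to the rest of the semigroup. Eberhart/Selden~\cite{ES} did this for the closure of the bicyclic monoid. Mesyan/Mitchell/Morayne/P\'eresse~\cite{MMMP} did it for closures of graph inverse semigroups in topological inverse semigroups, where they found that the new maximal subgroups all have dense cyclic subgroups. (The question on local compactness left open in~\cite{MMMP} was later answered by Bardyla~\cite{Bardyla}.) Those semigroups are close to being discrete. In this article we consider the problem for compact connected monoids, where its central instance dates back to the book of Hofmann/Mostert~\cite{HM}.

\medskip

\noindent\textbf{Centralizing Conjecture.} \emph{In every compact connected monoid, the centralizer of the group of units contains a connected submonoid that meets the minimal ideal.}

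\medskip

By passing to semidirect products and Rees quotients one obtains an equivalent form: if a compact group $G$ acts by automorphisms on a compact connected monoid $S$ with zero, then the set $S^G$ of fixed points is connected.

The main known case is the Centralizing Theorem of~\cite{HM}, where $G$ is connected and abelian. Hofmann/Mislove~\cite{HMis} treated left normal groups of units, and Hunter~\cite{Hunter} obtained related results under hypotheses on dimension. The classical method uses the fact that a compact connected monoid with zero is acyclic, together with a cohomological fixed point theorem. It also handles finite solvable groups, by repeated use of Smith theory, and we regard that case as known. It does not apply to the $p$-adic integers, so even the abelian case is beyond its reach. Nor can acyclicity suffice in general, since $A_5$ acts on a disc without fixed points~\cite{FR}.

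Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a compact connected monoid, and let $G$ be a compact group acting continuously on $S$ by automorphisms. Suppose that one of the following holds.
\begin{enumerate}
\item[$(1)$] $G$ has a dense locally solvable subgroup.
\item[$(2)$] $S$ is commutative.
\item[$(3)$] $S$ is an inverse semigroup.
\end{enumerate}
Then the component of $\, 1$ in $S^G$ meets the minimal ideal of $S$. If $S$ has a zero, then $S^G$ is connected.
\end{theorem}

In particular, the conjecture holds for inverse monoids and for monoids with a solvable group of units (Corollary~\ref{conj-cor}). We do not prove it in full. It remains open, for instance, when $G$ is $A_5$ or $\mathrm{SO}(3)$ and $S$ is arbitrary.

Part (1) reduces to showing that the centralizer of a single unit $g$ is connected (Theorem~\ref{one-unit}). To do this we deform conjugation by $g$, in finitely many small steps, through conjugations on smaller and smaller submonoids (Proposition~\ref{chain}). Composing these conjugations produces a map $\Z^m \to S$ that depends only slightly on each coordinate, and that turns the diagonal shift into conjugation by $g$. A Borsuk--Ulam argument with a large prime, unrelated to $g$, then gives an approximate fixed point (Lemma~\ref{discrete-fp}). This last step is a version of the method used by Sabok~\cite{Sabok}, following Farah/Solecki~\cite{FS}, to prove extreme amenability of groups of measurable functions.

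For parts (2) and (3) we multiply random translates of an element near $1$, and show that at a suitable time the ideal generated by the product is almost deterministic (Lemma~\ref{variance}). Deducing fixed points from concentration of measure is an idea of Gromov/Milman~\cite{GM}; see~\cite{MV} for a recent use of variance in another fixed point problem.

\section{Preliminaries}

\subsection{Compact Semigroups}

All spaces are Hausdorff, and all multiplications and group actions are jointly continuous. Groups always act on monoids by automorphisms. We denote the group of units of a monoid $S$ by $H(S)$. We shall use the following standard facts about a compact semigroup $S$ (see~\cite{CHK, HM}).
\begin{enumerate}
\item[(F1)] The closure of $\{x^n : n \geq 1\}$ contains exactly one idempotent $f$, and $fx$ belongs to a subgroup of this closure having identity $f$. The closure of a subgroup of $S$ is a compact topological group, and a closed subsemigroup of a compact group is a subgroup.
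\item[(F2)] If $S$ is a monoid, then $xy=1$ implies $yx=1$. Hence $H(S)$ is a compact group, and $SXS$ is a proper closed ideal for every nonempty closed set $X$ of non-units.
\item[(F3)] $S$ has a minimal ideal $M$, which is closed and contains an idempotent. For each idempotent $e \in M$, $eSe$ is a group. If $S$ is commutative, then $M$ is a group.
\item[(F4)] The Rees quotient of $S$ by a closed ideal is a compact semigroup.
\end{enumerate}

If $S$ is a compact connected monoid with zero $0 \neq 1$, then $1$ is a limit of non-units. For, $H(S)$ is closed and proper, hence not open, and translation by a unit preserves the set of non-units. Also, a topological monoid $F$ with zero is connected as soon as some connected subset $C$ contains $0$ and $1$, since $F = \bigcup_{x \in F} xC$.

We shall need the Centralizing Theorem in the following form.

\begin{theorem}[Hofmann/Mostert~\cite{HM}]\label{HM-thm}
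Let $S$ be a compact connected monoid with zero, and let $A$ be a compact connected abelian subgroup of $H(S)$. Then the centralizer of $A$ in $S$ is connected.
\end{theorem}

\subsection{Gauges and Limits of Sets}

Let $S$ be a compact monoid, not necessarily metrizable. A \emph{gauge} on $S$ is a continuous pseudometric $\rho$ such that $\rho(axb,ayb) \leq \rho(x,y)$ for all $a,b,x,y \in S$. We write $\|\cdot\|$ for the maximum norm on $\R^d$. Every continuous $f : S \to \R^d$ gives a gauge
$$\rho_f(x,y) = \max_{a,b \in S} \|f(axb)-f(ayb)\| \geq \|f(x)-f(y)\|.$$
Thus any two disjoint closed sets are at positive distance in some gauge. Positive multiples and finite maxima of gauges are gauges. If $I$ is an ideal, then
\begin{equation}\label{monotone}
\rho(axb,I) \leq \rho(x,I) \qquad (a,b,x \in S).
\end{equation}
So $\rho(x,I)$ depends only on the ideal $SxS$, and it equals $\rho(1,I)$ when $x$ is a unit.

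The nonempty closed subsets of $S$ form a compact space in the Vietoris topology. If a net $D_\lambda$ converges to $D$ in this space, then $D_\lambda$ is eventually contained in any given open set containing $D$, and eventually meets any given open set meeting $D$.

\begin{lemma}\label{limit-conn}
For each $\lambda$ in a directed set, let $(y_{\lambda,n})_n$ be a sequence in $S$, indexed by $\N$ or $\Z$, and let $D_\lambda$ be the closure of its set of terms. Suppose that $D_\lambda \to D$, and that $\sup_n \rho(y_{\lambda,n},y_{\lambda,n+1}) \to 0$ for every gauge $\rho$. Then $D$ is connected.
\end{lemma}

\begin{proof}
Otherwise $D$ is the union of two nonempty closed sets at distance at least $3$ in some gauge. For large $\lambda$, every $y_{\lambda,n}$ is at distance less than $1$ from one of these sets, and both sets occur. This is impossible once consecutive terms are at distance less than $1$.
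\end{proof}

\subsection{A Criterion for Connectedness}

The next two lemmas reduce our problem to finding fixed non-units close to the group of units. The first is a form of a classical argument of Koch~\cite{Koch}.

\begin{lemma}\label{local-global}
Let $F$ be a compact monoid with zero, and suppose that every idempotent $e \neq 0$ of $F$ is a limit of non-units of $eFe$. Then $F$ is connected.
\end{lemma}

\begin{proof}
If not, then there is a clopen set $U \subseteq F$ with $1 \in U$ and $0 \notin U$. By compactness and Zorn's lemma, we can choose $x \in U$ such that $xF$ is minimal among the sets $yF$ with $y \in U$. Let $P = \{s \in F : xs=x\}$, and let $e$ be an idempotent in the minimal ideal of the compact monoid $P$. Then $ePe$ is a group, and $e \neq 0$ since $x \neq 0$.

Take a non-unit $z$ of $eFe$ so close to $e$ that $xz \in U$. By minimality $xzF = xF$, and so $xzs=x$ for some $s \in F$. Then $zse \in ePe$, whence $zset=e$ for some $t \in ePe$. Thus $eset$ is a right inverse of $z$ in $eFe$, contrary to (F2).
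\end{proof}

\begin{lemma}\label{ideal-test}
Let $S$ be a compact monoid that is not a group, and let $F$ be a closed submonoid. Suppose that for each proper closed ideal $I$ of $S$ there is an element of $F \setminus H(S)$ outside $I$. Then $1$ is a limit of elements of $F \setminus H(S)$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $F \setminus H(S)$. Since $S$ has proper closed ideals, $X$ is nonempty. By hypothesis $SXS$ is not proper, and so $X$ contains a unit $h$, by (F2). Then $h^{-1} \in F$, by (F1), and therefore $1 \in h^{-1}X \subseteq X$.
\end{proof}

\section{A Discrete Fixed Point Lemma}

For $k,k' \in \Z^m$ let $\dist(k,k')$ be the number of coordinates in which $k$ and $k'$ differ, and let $\one = (1, \dots, 1)$. The following lemma is close to the chromatic number estimates in~\cite{Sabok}, and we include a proof of the form that we need. What matters is that the bound is independent of $m$.

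We shall use Dold's theorem~\cite{Dold} (see also~\cite[Section 6.2]{Matousek}): for a nontrivial finite group, there is no equivariant map from an $r$-connected space to a free simplicial complex of dimension at most $r$.

\begin{lemma}\label{discrete-fp}
Let $m,d \geq 1$ and $\varepsilon > 0$, and suppose that $\varphi : \Z^m \to \R^d$ satisfies $\, \|\varphi(k)-\varphi(k')\| \leq \varepsilon \, \dist(k,k')$ for all $k,k'$. Then there exists $k \in \Z^m$ such that
$$\|\varphi(k+\one)-\varphi(k)\| \leq (4d+1)\varepsilon.$$
\end{lemma}

\begin{proof}
Let $p \geq m$ be a prime, $P = \Z/p\Z$, and $n=dp$. For $y \in P$ let $[y] \in \{0, \dots, p-1\}$ be its representative. We call the pairs $(i,y) \in \{1, \dots, m\} \times P$ \emph{cells}, and those with a given $i$ a \emph{row}.

Let $a \in P^n$, and let $t \in \{0, \dots, mp\}^n$ have maximum coordinate $mp$. We say that $l \in \{1, \dots, n\}$ \emph{covers} the cell $(i,y)$ if
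$$(i-1)p+[y+a_l] < t_l.$$
Some $l$ covers all the cells. For $y \in P$, let $k^y(a,t) \in \Z^m$ be the vector whose $i$th coordinate is $[y+a_l]$, where $l$ is the least index covering $(i,y)$. These vectors have the following properties.
\begin{enumerate}
\item[(a)] They do not depend on $a_l$ if $t_l=0$, and $k^y(a+\one,t) = k^{y+1}(a,t)$.
\item[(b)] Increasing one $t_l$ by $1$ changes at most one coordinate of at most one $k^y$.
\item[(c)] $\sum_{y \in P} \dist(k^{y+1},k^y+\one) \leq 2n+m$.
\end{enumerate}
Here (a) and (b) are immediate. For (c), fix a row $i$. Let $L_i$ be the set of indices that cover some but not all of its cells, and let $l_0$ be the least index covering the whole row. The sets $L_i$ are pairwise disjoint, and the least index covering a cell of row $i$ lies in $L_i \cup \{l_0\}$. Exclude those $y$ for which $[y+a_l]=p-1$ for some $l \in L_i \cup \{l_0\}$, and those for which $(i-1)p+[y+a_l] = t_l-1$ for some $l \in L_i$. At most $2|L_i|+1$ values are excluded. For any other $y$, the cells $(i,y)$ and $(i,y+1)$ have the same least covering index $l$, and $[y+1+a_l] = [y+a_l]+1$. Summing over $i$ gives (c).

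Now allow $t \in [0,mp]^n$ to be real, still with maximum coordinate $mp$. Round its coordinates up or down independently at random, so that the resulting integer vector $\hat{t}$ has mean $t$, and set
$$\Phi_y(a,t) = \E \, \varphi(k^y(a,\hat{t})).$$
Let $Y$ be the space of all such pairs $(a,t)$, where $a_l$ is forgotten whenever $t_l=0$. Rescaling $t$ to have sum $1$ identifies $Y$ with the join of $n$ copies of $P$, which is $(n-2)$-connected. By (a), $\Phi = (\Phi_y)_{y \in P}$ is a continuous $P$-equivariant map $Y \to (\R^d)^P$. Since $p$ is prime, $P$ acts freely on the unit sphere in the orthogonal complement of the diagonal of $(\R^d)^P$. This sphere has dimension $d(p-1)-1 \leq n-2$. So, by Dold's theorem, the image of $\Phi$ meets the diagonal.

Choose $(a,t)$ such that $\Phi_y(a,t)$ is independent of $y$, and put $k^y = k^y(a,\lfloor t \rfloor)$. By (b), $\sum_y \|\Phi_y(a,t)-\varphi(k^y)\| \leq n\varepsilon$, and hence $\sum_y \|\varphi(k^{y+1})-\varphi(k^y)\| \leq 2n\varepsilon$. Together with (c), this gives
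$$\sum_{y \in P} \|\varphi(k^y+\one)-\varphi(k^y)\| \leq (4n+m)\varepsilon \leq (4d+1)p\varepsilon,$$
and so one of the $k^y$ has the required property.
\end{proof}

\section{Chains of Conjugations}

If $v$ belongs to a subgroup of a semigroup, then the powers $v^a$ ($a \in \Z$) are taken in that subgroup. When two such elements are close, their high powers may be far apart. The next lemma shows that the discrepancy is confined to a connected abelian group, which Theorem~\ref{HM-thm} will allow us to make central.

\begin{lemma}\label{drift}
Let $S$ be a compact monoid, and let $(v_\lambda)$ be a net in $S$, where $v_\lambda$ belongs to a subgroup with identity $e_\lambda$. Suppose that $v_\lambda \to u$ and $e_\lambda \to e$. Then, after passing to a subnet, there is a compact abelian subgroup $B$ of $S$, with identity $e$ and identity component $A$, such that the following hold.
\begin{enumerate}
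\item[$(1)$] $u \in B$, and $B$ is contained in each closed set that contains $\, \{v_\lambda^a : a \in \Z\}$ for all large $\lambda$.
\item[$(2)$] For every gauge $\rho$, we have $\rho(v_\lambda^ayv_\lambda^{-a},u^ayu^{-a}) \to 0$, uniformly in $a \in \Z$ and in those $y \in eSe$ that centralize $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_\lambda$ be the closure of $\{v_\lambda^a : a \in \Z\}$, and pass to a subnet such that $B_\lambda \to B$. Any $b,b' \in B$ are limits, along a further subnet, of elements $b_\lambda,b_\lambda' \in B_\lambda$, and we may assume that $b_\lambda^{-1}$ converges too. It follows that $bb'=b'b \in B$, that $eb=b$, and that $b$ has an inverse in $B$. Thus $B$ is a compact abelian group satisfying (1).

Let $D_\lambda$ be the closure of $\{v_\lambda^au^{-a} : a \in \Z\}$, and pass to a subnet such that $D_\lambda \to D$. Then $e \in D \subseteq B$. For every gauge $\rho$ and every $a$,
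$$\rho(v_\lambda^{a+1}u^{-a-1},v_\lambda^au^{-a}) \leq \rho(v_\lambda u^{-1},e),$$
and the right side tends to $0$. So $D$ is connected, by Lemma~\ref{limit-conn}, and hence $D \subseteq A$.

If (2) fails, then along some subnet there are $a_\lambda$ and $y_\lambda$ for which the distance in (2) is bounded away from $0$. We may assume that $y_\lambda \to y$, $v_\lambda^{\pm a_\lambda} \to w^{\pm 1}$, and $u^{\pm a_\lambda} \to z^{\pm 1}$, where $w,z \in B$, and $y \in eSe$ centralizes $A$. Then $z^{-1}w = wz^{-1} \in D \subseteq A$, and so $wyw^{-1} = zyz^{-1}$, a contradiction.
\end{proof}

For the rest of this section, fix a compact connected monoid $S$ with zero, a gauge $\rho$, and $\varepsilon > 0$. A \emph{frame} is a triple $(T,u,x)$, where $T$ is a compact connected subsemigroup of $S$ that contains $0$ and has an identity $e_T$ of its own, $u \in H(T)$, and $x \in T$ commutes with $u$. We write $(T,u,x) \to (T',v,x')$ if
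$$T' \subseteq T, \qquad \rho(x,x') \leq \varepsilon, \qquad \rho(u^ayu^{-a},v^ayv^{-a}) \leq \varepsilon \ \ \text{for all } a \in \Z, \ y \in T'.$$

\begin{proposition}\label{chain}
For every $g \in H(S)$ there is a finite sequence of frames
$$(S,g,1) = (T_0,u_0,x_0) \to (T_1,u_1,x_1) \to \dots \to (T_r,u_r,x_r) = (\{0\},0,0).$$
\end{proposition}

\begin{proof}
Call $T$ \emph{accessible} if some frame $(T,u,e_T)$ can be reached from $(S,g,1)$ in finitely many steps. Thus $S$ is accessible, and we must show that $\{0\}$ is.

We first show that there is a minimal accessible set. Let $\mathcal{C}$ be a nonempty chain of accessible sets, directed by reverse inclusion, and for each $T \in \mathcal{C}$ choose a reachable frame $(T,u_T,e_T)$. Then $T^* = \bigcap \mathcal{C}$ is a compact connected semigroup containing $0$. Pass to a subnet such that $u_T \to u$ and $e_T \to e$, and apply Lemma~\ref{drift} to obtain $B$ and $A$. Then $e$ is an identity for $T^*$, and $B \subseteq H(T^*)$. The centralizer $T'$ of $A$ in $T^*$ contains $0$ and $B$, and it is connected, by Theorem~\ref{HM-thm}. By Lemma~\ref{drift}(2), $(T,u_T,e_T) \to (T',u,e)$ for some $T \in \mathcal{C}$. So $T'$ is an accessible lower bound for $\mathcal{C}$, and Zorn's lemma applies.

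Let $T$ be a minimal accessible set, with reachable frame $(T,u,e)$, where $e=e_T$, and suppose that $T \neq \{0\}$. Choose non-units $b_\lambda$ of $T$ converging to $e$. Let $f_\lambda$ be the idempotent in the closure of the positive powers of $b_\lambda u$. Since $f_\lambda \in b_\lambda T$, we have $f_\lambda \neq e$, by (F2). We may assume that $f_\lambda$ converges to an idempotent $f \in T$. There are two cases.

\vspace{\baselineskip}

\noindent\emph{Case 1: $f=e$.} By (F1), $v_\lambda = f_\lambda b_\lambda u$ is a unit of $f_\lambda Tf_\lambda$, and $v_\lambda \to u$. Apply Lemma~\ref{drift} to obtain groups $A \subseteq B \subseteq H(T)$ with $u \in B$. The centralizer $T'$ of $A$ in $T$ is connected, by Theorem~\ref{HM-thm}, and $(T,u,e) \to (T',u,e)$. Hence $T'=T$, by minimality. Now Lemma~\ref{drift}(2) gives
$$(T,u,e) \to (f_\lambda Tf_\lambda,v_\lambda,f_\lambda)$$
for large $\lambda$. Since $e \notin f_\lambda Tf_\lambda$, this contradicts minimality.

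\vspace{\baselineskip}

\noindent\emph{Case 2: $f \neq e$.} Put $y_{\lambda,0} = e$ and $y_{\lambda,n} = (b_\lambda u)^nu^{-n}$ for $n \geq 1$. Let $D_\lambda$ be the closure of $\{y_{\lambda,n} : n \in \N\}$, and assume that $D_\lambda \to D$. We have
$$y_{\lambda,n+1} = (b_\lambda u)^n \, b_\lambda \, u^{-n} = b_\lambda \, uy_{\lambda,n}u^{-1}.$$
So, for every gauge $\sigma$, both $y_{\lambda,n}$ and $uy_{\lambda,n}u^{-1}$ are within $\sigma(b_\lambda,e)$ of $y_{\lambda,n+1}$. It follows that each element of $D$ commutes with $u$, and that $D$ is connected, by Lemma~\ref{limit-conn}.

The idempotent in the closure of the positive powers of $(b_\lambda u,u) \in T \times H(T)$ is $(f_\lambda,e)$. Hence $f_\lambda \in D_\lambda$, and so $D$ contains $f$ as well as $e$. Therefore there are $e=z_0,z_1, \dots, z_j=f$ in $D$ with $\rho(z_i,z_{i+1}) \leq \varepsilon$. Since $f$ commutes with $u$, the element $uf$ is a unit of $fTf$, and it induces the same conjugation on $fTf$ as $u$ does. Thus
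$$(T,u,z_0) \to \dots \to (T,u,z_j) \to (fTf,uf,f),$$
which again contradicts minimality.
\end{proof}

\section{Solvable Groups}

We can now treat the centralizer of one unit.

\begin{theorem}\label{one-unit}
Let $S$ be a compact connected monoid with zero, and let $g \in H(S)$. Then $F = \{x \in S : gx=xg\}$ is connected.
\end{theorem}

\begin{proof}
If $e \in F$ is a nonzero idempotent, then $eSe$ is a compact connected monoid with zero, and $eFe$ is the centralizer in $eSe$ of its unit $ge$. So, by Lemma~\ref{local-global}, it suffices to show, for all $S$ and $g$ as in the statement with $0 \neq 1$, that $1$ is a limit of elements of $F \setminus H(S)$. We use Lemma~\ref{ideal-test}.

Let $I$ be a proper closed ideal. Choose a gauge $\sigma$ with $\sigma(1,I)=3$, and set
$$K = \{x \in S : 1 \leq \sigma(x,I) \leq 2\}.$$
This is a compact set of non-units, disjoint from $I$. Seeking a contradiction, suppose that $K \cap F = \emptyset$. By compactness, there are $d \geq 1$ and a continuous $f : S \to \R^d$ such that
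\begin{equation}\label{moved}
\|f(gxg^{-1})-f(x)\| > 1 \quad \text{for all } x \in K.
\end{equation}

Apply Proposition~\ref{chain} with $\rho = \max\{\sigma,\rho_f\}$ and $\varepsilon = 1/(8d+2)$. The numbers $\sigma(x_i,I)$ pass from $3$ to $0$ in steps of size at most $\varepsilon$, and so $x_m \in K$ for some $m \geq 1$.

Let $\gamma_i$ be the automorphism $y \mapsto u_iyu_i^{-1}$ of $T_i$. Neither $\gamma_i$ nor its inverse increases $\rho$ or $\sigma(\cdot,I)$, so $\gamma_i$ preserves both. For $1 \leq i \leq m$ and $a \in \Z$ define
$$\theta_{i,a} = \gamma_{i-1}^{a} \circ \gamma_i^{-a} : T_i \to T_{i-1}.$$
By the definition of $\to$, applied to $\gamma_i^{-a}(y)$, we have $\rho(\theta_{i,a}(y),y) \leq \varepsilon$ for all $y \in T_i$. For $k \in \Z^m$ put
\begin{align*}
X(k) &= \theta_{1,k_1} \circ \theta_{2,k_2} \circ \dots \circ \theta_{m,k_m}(x_m)\\
&= \gamma_0^{k_1} \circ \gamma_1^{k_2-k_1} \circ \dots \circ \gamma_{m-1}^{k_m-k_{m-1}} \circ \gamma_m^{-k_m}(x_m).
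\end{align*}
Then $X(k) \in K$ for all $k$. The first expression shows that changing one coordinate of $k$ moves $X(k)$ by at most $2\varepsilon$ in $\rho$. Since $\gamma_m(x_m)=x_m$, the second shows that
$$X(k+\one) = gX(k)g^{-1}.$$
Applying Lemma~\ref{discrete-fp} to $\varphi = f \circ X$, we find $k$ such that
$$\|f(gX(k)g^{-1})-f(X(k))\| \leq (4d+1) \cdot 2\varepsilon = 1,$$
contrary to~(\ref{moved}).
\end{proof}

\begin{theorem}\label{solvable}
Let $G$ be a compact group acting on a compact connected monoid $S$ with zero, and let $\, \Gamma$ be a locally solvable subgroup of $G$, not necessarily closed. Then $S^\Gamma$ is connected.
\end{theorem}

\begin{proof}
First suppose that $\Gamma$ is generated by one element $g$. Give $S \times G$ the multiplication $(s,h)(s',h') = (s \, h(s'),hh')$, and let $\widetilde{S}$ be its Rees quotient by $\{0\} \times G$. This compact monoid is connected, since the image of each $S \times \{h\}$ contains the zero. The first projection induces a continuous map $\widetilde{S} \to S$. An element $(s,h)$ with $s \neq 0$ commutes with the unit $(1,g)$ if and only if $g(s)=s$ and $gh=hg$. So the centralizer of $(1,g)$ is mapped onto $S^\Gamma$, which is therefore connected, by Theorem~\ref{one-unit}.

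Next suppose that $N$ is normal in $\Gamma$, that $\Gamma/N$ is abelian, and that $S^N$ is connected. If $N \leq L \leq \Gamma$, then $L$ is normal in $\Gamma$, so the compact group $\overline{\Gamma}$ acts on $S^L$. If $S^L$ is connected, then the previous paragraph shows that $S^{\langle L,g \rangle}$ is connected for each $g \in \Gamma$. Hence $S^L$ is connected whenever $L/N$ is finitely generated. As a directed intersection of compact connected sets, $S^\Gamma$ is connected as well.

The result for solvable $\Gamma$ follows by induction on the derived length. For locally solvable $\Gamma$, take the directed intersection over the finitely generated subgroups.
\end{proof}

\section{Commutative and Inverse Monoids}

In this section $G$ is an arbitrary compact group. We shall use the Efron--Stein inequality in the following form (see~\cite[Theorem 3.1]{BLM}). If $Z$ is a bounded function of $n$ independent random variables, and each $Z_i$ is a bounded function of all of these variables but the $i$th, then $\Var \, Z \leq \sum_{i=1}^n \E (Z-Z_i)^2$.

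We begin by finding invariant principal ideals.

\begin{lemma}\label{variance}
Let $G$ act on a compact commutative monoid $S$ in which $1$ is a limit of non-units, and set
$$S' = \{x \in S : g(x) \in xS \text{ for all } g \in G\}.$$
Then $S'$ is a closed $G$-invariant submonoid containing $H(S)$, and $1$ is a limit of elements of $S' \setminus H(S)$.
\end{lemma}

\begin{proof}
The first assertion is straightforward. For the second we use Lemma~\ref{ideal-test}. Let $I$ be a proper closed ideal, choose a gauge $\rho$ with $\rho(1,I) > 3$, and put $\nu(x) = \rho(x,H(S))$. Then $\nu(xy) \leq \nu(x)+\nu(y)$, and $\nu > 3$ on $I$. So it suffices to find a non-unit $x \in S'$ with $\nu(x) \leq 3$.

Given a non-unit $a$, let $X_0=1$ and $X_n = g_1(a) \cdots g_n(a)$, where the $g_i \in G$ are independent and Haar distributed. The law of $X_n$ is $G$-invariant. There are two cases.

\vspace{\baselineskip}

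\noindent\emph{Case 1: For some non-unit $a$, we have $\, \E \, \nu(X_n) < 1$ for all $n$.} Let $T$ be the closed subsemigroup generated by the orbit of $a$, and let $M$ be its minimal ideal. Then $M$ is a $G$-invariant group of non-units, and so $M \subseteq S' \setminus H(S)$. Some product $h_1(a) \cdots h_r(a)$ is at distance less than $1$ from $M$, and this is an open condition on $(h_1, \dots, h_r)$. Splitting the factors of $X_n$ into blocks of length $r$, we see that $\rho(X_n,M) < 1$ with probability tending to $1$. If $\nu > 3$ on $M$, then $\nu(X_n) > 2$ with probability tending to $1$, contrary to assumption. So $M$ contains the required element.

\vspace{\baselineskip}

\noindent\emph{Case 2: For each non-unit $a$ there is a least $N \geq 1$ with $\, \E \, \nu(X_N) \geq 1$.} Let $\Psi$ be the set of continuous functions $\psi : S \to [0,1]$ such that $\psi(xs) \leq \psi(x)$ for all $x,s \in S$. Let $C = \max \nu$, and let $J$ be the ideal generated by $\{x : \nu(x) \geq 1/2\}$. It is closed and proper, by (F2).

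Fix a finite nonempty $\Psi_0 \subseteq \Psi$ and $0 < \eta \leq 1/2$. By compactness, we can choose a non-unit $a$ so close to $1$ that
$$\nu(g(a)) \leq \eta \quad \text{and} \quad 0 \leq \psi(x)-\psi(xg(a)) \leq \eta/|\Psi_0|$$
for all $g \in G$, $x \in S$, and $\psi \in \Psi_0$. Then $\E \, \nu(X_j) \leq 3/2$ for $j \leq N$. Also, $\nu(X_N) \geq 1/2$ with probability at least $1/(2C)$. Hence, for $N < n \leq 2N$,
\begin{equation}\label{size}
\E \, \nu(X_n) \leq 3 \quad \text{and} \quad \mathbb{P}(X_n \in J) \geq \frac{1}{2C}.
\end{equation}
Since $S$ is commutative, omitting any one factor from $X_n$ has the same effect, in distribution, as omitting the last. So for these $n$, and for $\psi \in \Psi_0$, the Efron--Stein inequality gives
$$\Var \, \psi(X_n) \leq n \, \E \big(\psi(X_{n-1})-\psi(X_n)\big)^2 \leq \frac{2N\eta}{|\Psi_0|} \big(\E \, \psi(X_{n-1})-\E \, \psi(X_n)\big).$$
The right side telescopes, and its sum over all such $n$ and $\psi$ is at most $2N\eta$. Therefore some $n$ with $N < n \leq 2N$ satisfies $\sum_{\psi \in \Psi_0} \Var \, \psi(X_n) \leq 2\eta$. Let $\mu_{\Psi_0,\eta}$ be the law of this $X_n$.

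Let $\mu$ be a weak$^*$ cluster point of these measures, as $\Psi_0$ increases and $\eta \to 0$, and let $\Sigma$ be its support. Then $\Sigma$ is $G$-invariant. Each $\psi \in \Psi$ has variance $0$ with respect to $\mu$, and is therefore constant on $\Sigma$. For $y \in \Sigma$ and any gauge $\sigma$, the function $\min\{1,\sigma(\cdot,yS)\}$ belongs to $\Psi$, by~(\ref{monotone}), and vanishes at $y$. Thus $\Sigma \subseteq yS$ for all $y \in \Sigma$, and in particular $\Sigma \subseteq S'$.

Finally, (\ref{size}) gives $\mu(J) > 0$ and $\int \nu \, d\mu \leq 3$. So $\Sigma$ meets $J$, and hence is contained in $J$, and some $x \in \Sigma$ has $\nu(x) \leq 3$. This is the required element.
\end{proof}

To pass from invariant ideals to fixed points we must correct by a unit.

\begin{proposition}\label{comm-local}
Let $G$ act on a compact commutative monoid $S$ in which $1$ is a limit of non-units. Then $1$ is a limit of non-units fixed by $G$.
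\end{proposition}

\begin{proof}
Let $S'$ be as in Lemma~\ref{variance}. If $x \in S'$, then $g(x)S=xS$ for all $g$, and so each idempotent of $S'$ is fixed. We are therefore done if $1$ is a limit of other idempotents of $S'$. If it is not, then upon replacing $S$ with $S'$, we may assume that $1$ is isolated among the idempotents of $S$. Write $H = H(S)$.

Let $I$ be a proper closed ideal. By (F2), we may enlarge $I$ so that it contains all the idempotents other than $1$. Choose a gauge $\rho$ with $\rho(1,I)=3$, and let $K = \{y : 1 \leq \rho(y,I) \leq 2\}$. By Lemma~\ref{ideal-test}, it suffices to find a fixed point in $K$.

Consider the closed $G$-invariant subgroups $N$ of $H$ such that $H/N$ is a Lie group. They are closed under finite intersections. Their total intersection is trivial, since each character of $H$ has a finite $G$-orbit, whose annihilator is such a subgroup. So, by compactness, it suffices to find for each such $N$ an element $y \in K$ with $g(y) \in Ny$ for all $g \in G$.

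By Lemma~\ref{variance}, there are non-units $x$ arbitrarily close to $1$ such that $g(x)S=xS$ for all $g$. As $x \to 1$, the compact set
$$Q_x = \{s \in S : sx=g(x) \text{ for some } g \in G\}$$
is eventually contained in any given neighborhood of $1$. Hence, for $x$ close enough to $1$, the compact monoid $P_x = \{s : sx=x\} \subseteq Q_x$ has $1$ as its only idempotent, and is thus a subgroup of $H$. As $H/N$ has no small subgroups, we may also assume that $P_x \subseteq N$.

For $g \in G$ write $g(x)=s_gx$ and $x=s_g'g(x)$. Then $s_gs_g' \in P_x$, so $s_g \in H$, and $s_g$ is unique modulo $P_x$. The map $c : G \to H/N$ given by $c(g)=s_gN$ has closed graph, and so is continuous. It satisfies $c(gh) = c(g) \, g(c(h))$. For $x$ close enough to $1$, its values are so close to the identity that $\beta = \log c$ is defined and satisfies $\beta(gh) = \beta(g)+g\beta(h)$ in the Lie algebra of $H/N$. Integrating over $h$, we see that $\xi = \int_G \beta(h) \, dh$ satisfies $\xi = \beta(g)+g\xi$. Choose $w \in H$ with $wN = \exp \xi$. Then
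$$g(wx) = g(w)s_gx \in Nwx \quad \text{for all } g \in G,$$
and hence $g((wx)^n) \in N(wx)^n$ for all $n \in \N$.

We may assume that $\rho(x,1) \leq 1$. Then the numbers $\rho((wx)^n,I) = \rho(x^n,I)$ start at $3$ and change by at most $1$ at each step. Their infimum is $0$, since the closure of the positive powers of $x$ contains an idempotent other than $1$. So some $(wx)^n$ lies in $K$, as required.
\end{proof}

\begin{theorem}\label{commutative}
Let $G$ be a compact group acting on a compact connected commutative monoid $S$ with zero. Then $S^G$ is connected.
\end{theorem}

\begin{proof}
Let $e \in S^G$ be a nonzero idempotent. Then $G$ acts on $eS$, a compact connected monoid with zero, in which $e$ is a limit of non-units. By Proposition~\ref{comm-local}, $e$ is a limit of non-units of $eS^G$. Now apply Lemma~\ref{local-global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
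Let $M$ be the minimal ideal of $S$, and let $C$ be the component of $1$ in $S^G$.

In cases (1) and (2), the fixed point set of $G$ in the Rees quotient $S/M$ is connected, by Theorems~\ref{solvable} and~\ref{commutative}. (A dense subgroup has the same fixed points as $G$.) This set consists of $0$ and the image of $S^G$. If $C \cap M = \emptyset$, then by compactness some clopen subset of $S^G$ contains $C$ and misses $M$. Its image is a nonempty clopen subset of $(S/M)^G$ not containing $0$, a contradiction.

In case (3), inversion has closed graph $\{(x,y) : xyx=x, \ yxy=y\}$, and so is continuous. Hence the set of idempotents $E = \{xx^{-1} : x \in S\}$ is a compact connected commutative $G$-invariant submonoid. It has a zero $z$ of its own, by (F3), and $z \in M$, since $M$ contains an idempotent. By Theorem~\ref{commutative}, $E^G$ is connected, and therefore $z \in C \cap M$.

Finally, if $S$ has a zero, then $0,1 \in C$, and so $S^G$ is connected.
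\end{proof}

\section{Centralizers}

Letting $H(S)$, or the closure of one of its subgroups, act on $S$ by conjugation, we obtain the following from Theorem~\ref{main} and its proof.

\begin{corollary}\label{conj-cor}
The following hold for any compact connected monoid $S$.
\begin{enumerate}
\item[$(1)$] Every locally solvable subgroup of $H(S)$ centralizes a compact connected submonoid that meets the minimal ideal. In particular, the Centralizing Conjecture holds for $S$ if $H(S)$ is solvable.
\item[$(2)$] If $S$ is inverse, then $H(S)$ centralizes a compact connected semilattice that contains $1$ and meets the minimal ideal. In particular, the Centralizing Conjecture holds for $S$.
\end{enumerate}
\end{corollary}

An abelian subgroup of a compact connected group need not lie in a connected abelian subgroup, as the Klein four-group in $\mathrm{SO}(3)$ shows. This cannot happen in the presence of a zero.

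\begin{corollary}
Let $S$ be a compact connected monoid with zero. Then every abelian subgroup of $H(S)$ is contained in a compact connected commutative submonoid of $S$ that contains $0$.
\end{corollary}

\begin{proof}
Let $A$ be the closure of the given subgroup. Its centralizer is connected, by Theorem~\ref{solvable}. By~\cite{HM}, every compact connected monoid has a compact connected commutative submonoid meeting its minimal ideal. Let $T$ be such a submonoid of the centralizer. Then $AT$ is a compact commutative submonoid containing $A$, and it is connected, since each $aT$ contains $0$.
\end{proof}

The compactness of $G$ cannot be omitted from Theorem~\ref{main}, even when all three hypotheses hold.

\begin{example}
Let $S = [0,1]$, with multiplication $xy = \min\{x,y\}$. This is a compact connected commutative inverse monoid with zero. The automorphism $t \mapsto \sqrt{t}$ generates an infinite cyclic group, whose only fixed points are $0$ and $1$.
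\end{example}

\begin{thebibliography}{00}

\bibitem{Bardyla} S.\ Bardyla, \emph{On locally compact topological graph inverse semigroups,} Topology Appl.\ \textbf{267} (2019); arXiv:1706.08594.

\bibitem{BLM} S.\ Boucheron, G.\ Lugosi, and P.\ Massart, \emph{Concentration Inequalities,} Oxford University Press, Oxford, 2013.

\bibitem{CHK} J.\ H.\ Carruth, J.\ A.\ Hildebrant, and R.\ J.\ Koch, \emph{The Theory of Topological Semigroups,} Marcel Dekker, New York, 1983.

\bibitem{Dold} A.\ Dold, \emph{Simple proofs of some Borsuk--Ulam results,} Contemp.\ Math.\ \textbf{19} (1983) 65--69.

\bibitem{ES} C.\ Eberhart and J.\ Selden, \emph{On the closure of the bicyclic semigroup,} Trans.\ Amer.\ Math.\ Soc.\ \textbf{144} (1969) 115--126.

\bibitem{FS} I.\ Farah and S.\ Solecki, \emph{Extreme amenability of $L_0$, a Ramsey theorem, and L\'evy groups,} J.\ Funct.\ Anal.\ \textbf{255} (2008) 471--493.

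\bibitem{FR} E.\ E.\ Floyd and R.\ W.\ Richardson, \emph{An action of a finite group on an $n$-cell without stationary points,} Bull.\ Amer.\ Math.\ Soc.\ \textbf{65} (1959) 73--76.

\bibitem{GM} M.\ Gromov and V.\ D.\ Milman, \emph{A topological application of the isoperimetric inequality,} Amer.\ J.\ Math.\ \textbf{105} (1983) 843--854.

\bibitem{HMis} K.\ H.\ Hofmann and M.\ Mislove, \emph{The centralizing theorem for left normal groups of units in compact monoids,} Semigroup Forum \textbf{3} (1971/72) 31--42.

\bibitem{HM} K.\ H.\ Hofmann and P.\ S.\ Mostert, \emph{Elements of Compact Semigroups,} Charles E.\ Merrill, Columbus, 1966.

\bibitem{Hunter} R.\ P.\ Hunter, \emph{Certain idempotents lying in the centralizer of the group of units,} Proc.\ Amer.\ Math.\ Soc.\ \textbf{71} (1978) 339--344.

\bibitem{Koch} R.\ J.\ Koch, \emph{Arcs in partially ordered spaces,} Pacific J.\ Math.\ \textbf{9} (1959) 723--728.

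\bibitem{Matousek} J.\ Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem,} Springer, Berlin, 2003.

\bibitem{MMMP} Z.\ Mesyan, J.\ D.\ Mitchell, M.\ Morayne, and Y.\ H.\ P\'eresse, \emph{Topological graph inverse semigroups,} Topology Appl.\ \textbf{208} (2016) 106--126.

\bibitem{MV} \emph{Minimizing the variance: from invariant measures to fixed points,} preprint (2026), arXiv:2612.23513.

\bibitem{Sabok} M.\ Sabok, \emph{Extreme amenability of abelian $L_0$ groups,} J.\ Funct.\ Anal.\ \textbf{263} (2012) 2978--2992.

\end{thebibliography}

\end{document}
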